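\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Global solutions of C-F equations with diffusion]{Global classical solutions of coagulation--fragmentation equations with size-dependent diffusion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the continuous and the discrete coagulation--fragmentation equations with size-dependent spatial diffusion have unique, global, bounded and mass conserving solutions in every space dimension and for large data. The result covers linearly growing coagulation kernels and, if the fragmentation is strong enough, kernels of any polynomial growth, provided the diffusion coefficient $d$ lies between two positive constants. It also covers diffusion that vanishes for large particles, provided the kernel is $o((x+y)(d(x)+d(y)))$. We require no monotonicity or continuity of $d$, no detailed balance and no upper bound on the growth of the fragmentation rate. The solutions are classical if that rate grows polynomially, or if the daughter distribution satisfies the usual condition for the analyticity of the fragmentation semigroup. The proof rests on a family of supersolutions of the heat equation that, unlike heat kernels, remain pointwise comparable when the diffusion coefficient changes.
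\end{abstract}

\maketitle

\section{Introduction}

Smoluchowski's equations \cite{Smo17} were devised for colloidal particles that move by Brownian motion and stick together when they meet. Most of their mathematical theory, surveyed in \cite{BLL}, concerns well stirred systems. If we keep track of the position $z$ of a particle and allow it to break up, the density $f(t,z,x)$ of particles of size $x$ satisfies
\begin{equation}\label{eq}
\p_t f=d(x)\Delta f+\mc Cf+\mc Ff,\qquad f(0,z,x)=f^{in}(z,x),
\end{equation}
for $t>0$, $z\in\Omega$ and $x\in S$, where $\Delta$ acts in $z$ and
\begin{align*}
\mc Cf(x)&=\frac12\int_0^x k(x-y,y)f(x-y)f(y)\md y-f(x)\int_0^\infty k(x,y)f(y)\md y,\\
\mc Ff(x)&=-a(x)f(x)+\mc Bf(x),\qquad \mc Bf(x)=\int_x^\infty a(y)b(x,y)f(y)\md y.
\end{align*}
Here $N\ge1$ and $\Omega$ is either $\mathbb R^N$ or a smooth bounded domain in $\mathbb R^N$. In the latter case we impose the homogeneous Neumann condition. The set of sizes is $S=(0,\infty)$ or $S=\mathbb N=\{1,2,\dots\}$. If $S=\mathbb N$, then $\int_0^x$ and $\int_x^\infty$ denote the sums over $y<x$ and $y>x$, and $a(1)=0$. All coefficients are nonnegative and measurable, and $k$ is symmetric. We write
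$$
\br x=1+x,\qquad w_m(x)=\br x^m,\qquad q(x,y)=\max\left\{\frac{\br x}{\br y},\frac{\br y}{\br x}\right\}.
$$

We assume that
\begin{equation}\label{a1}
a\text{ is bounded on bounded sets},\qquad \int_0^x y\,b(y,x)\md y=x\quad\text{whenever }a(x)>0.
\end{equation}
The expected number of fragments and the effective fragmentation rate are
$$
n_0(x)=\int_0^x b(y,x)\md y,\qquad \hat a(x)=\frac{a(x)}{\br x^2}\int_0^x y(x-y)b(y,x)\md y,
$$
so that $\hat a\le a\le an_0$. We require that, for some $b_0,l\ge0$,
\begin{equation}\label{a2}
a(x)n_0(x)\le b_0\br x^l\,(1+\hat a(x)).
\end{equation}
If $S=\mathbb N$, this is no restriction, since then $an_0\le ax\le\br x^2\hat a$. If $S=(0,\infty)$, it holds whenever $n_0$ is polynomially bounded and either $a$ is polynomially bounded or
\begin{equation}\label{good}
\liminf_{x\to\infty}\frac1{x^2}\int_0^x y(x-y)b(y,x)\md y>0.
\end{equation}
The last condition is the one under which the fragmentation semigroup was shown in \cite{Ban} to be analytic. Finally, we assume that for some $\Lambda\ge1$ and $\nu\ge0$
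\begin{equation}\label{a3}
0<d(x)\le1,\qquad d(x)\le\Lambda\,q(x,y)^\nu d(y),\qquad x,y\in S.
\end{equation}
The upper bound $1$ only fixes the unit of time. Condition \eqref{a3} admits every $d$ comparable to $\br x^{-\nu}$. It also admits every $d\le 1$ with $\inf d>0$, and then we always take $\nu=0$ and $\Lambda=\sup d/\inf d$.

We work in the spaces $X_m=L_1(\Omega\times S,w_m\md x\md z)$, $m\geq 0$, with norms $\|\cdot\|_{[m]}$, and we use the local moments
$$
M_m[f](z)=\int_0^\infty w_m(x)|f(z,x)|\md x.
$$
The norm of $L_p(\Omega)$ is denoted by $\|\cdot\|_p$.

In the spatially homogeneous case, global well-posedness is known if $k$ grows at most linearly, or if it is dominated by the fragmentation, see \cite{BLL,daC,ELMP}. In particular, Banasiak \cite{Ban} obtained global classical solutions, with no bound on the growth of $a$, when $k$ is dominated by a fractional power of $a$. These results use the fact that conservation of mass controls one factor of the quadratic term. With size-dependent diffusion only the integral of the mass density over $\Omega$ is conserved, and mass could concentrate in space.

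Global weak solutions of \eqref{eq} and their mass conservation were studied e.g.\ in \cite{CDF,LM}. Much less is known about bounded or classical solutions. For bounded rates and uniformly elliptic diffusion, Amann \cite{Am} proved local well-posedness, and global existence if $N=1$ or $d$ is independent of $x$; see also \cite{AW}. For pure coagulation in $\mathbb R^N$, Hammond and Rezakhanlou \cite{HR} proved boundedness and uniqueness when $d$ is nonincreasing and $k=o((x+y)(d(x)+d(y)))$. Rezakhanlou obtained moment bounds for a class of polynomially bounded binary fragmentation rates \cite{Rez10}, and relaxed monotonicity to a condition on the total increase of $d$ \cite{Rez14}. Duality methods give smooth solutions of the discrete equation when $d$ has a positive limit at infinity, either for sublinear pure coagulation \cite{BDF} or, for $N\le2$, with fragmentation, including certain superlinear kernels \cite{Bre}.

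Two recent papers are closest to ours. Shindin \cite{Shi} developed a local theory of \eqref{eq} in the spirit of \cite{Ban}, allowing rates that depend on $z$. He proved global existence for a range of power-like rates, with $d$ nonincreasing and $a$ sublinear. Bouton \cite{Bou} treated the discrete equation with an arbitrary $d$ between two positive constants. He obtained global classical solutions for linear kernels if $N\le2$, and for $N\le4$ if both $k$ and $a$ decay at infinity. As he points out, no earlier result gave global classical solutions for such $d$, even for strongly decaying kernels. In particular, the three-dimensional problem with bounded rates was left open.

The aim of this paper is to prove global well-posedness in every dimension, and for large data, under any one of the following conditions.
\begin{itemize}
\item[(I)] $\inf d>0$ and $k(x,y)\le K\br{x+y}$.
\item[(II)] The quotient $k(x,y)/\big(\br{x+y}(d(x)+d(y))\big)$ is bounded and tends to $0$ as $x+y\to\infty$.
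\item[(III)] $\inf d>0$, $\liminf_{x\to\infty}x^{-\gamma}\hat a(x)>0$ and $k(x,y)\le K\br{x+y}^{1+\theta}$, where $0<\theta<\kappa\gamma$.
\end{itemize}
Here $\kappa\in(0,1)$ is the constant of Lemma \ref{lemG}; it depends only on $\Omega$ and $\Lambda$. The precise statement is Theorem \ref{main}.

Case (I) settles the problem just mentioned, for bounded and for linear kernels. Case (II) removes from \cite{HR,Rez10} the monotonicity of $d$ and the restrictions on the growth of the fragmentation. It contains Smoluchowski's discrete model, $k=K(d(x)+d(y))(x^{1/3}+y^{1/3})$ with $d(x)=x^{-1/3}$, combined with a completely arbitrary fragmentation. Case (III) shows that the principle of \cite{Ban} survives diffusion: in any dimension, a sufficiently strong fragmentation prevents blow-up for a kernel of any polynomial growth. Without fragmentation, the power of $\br{x+y}$ in (I) and (II) cannot be raised, see Remark \ref{sharp}.

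Let us describe the method. In \cite{HR} the equation is tested with the heat kernels belonging to the individual sizes. These are ordered in one direction only, which suits coagulation when $d$ decreases but does not suit fragmentation. We replace them by supersolutions whose logarithms are Lipschitz functions of $\log d$. The effect of a change of size can then be dominated by a polynomial weight, which we choose to decrease for small sizes and increase for large ones. The remaining quadratic term is absorbed by a potential of the mass density, evaluated at a spectral parameter that depends on the size. This gives a Morrey-type bound for all moments, which makes the final estimate linear.

Potentials of the mass density were used in \cite{HR,Bou} and, for finite quadratic reaction--diffusion systems, in \cite{Kan,CGV,FMT,Sou}. Lemma \ref{lemU}(2) is a version of the H\"older estimates used in \cite{Bou,FMT}. Absorbing a multiplication operator by means of its small potential is the idea of Khas'minskii's lemma \cite{Kh}.

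Conditions \eqref{a1}, \eqref{a2} and \eqref{a3} are assumed throughout. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Diffusion--fragmentation semigroup}

Let $(P_u)_{u\ge0}$ be the (Neumann) heat semigroup on $\Omega$ and let $p_u(z,z')$ be its kernel. The semigroup is symmetric, positive, preserves integrals and is analytic in $L_1(\Omega)$, \cite{Ouh}. The kernel satisfies the Gaussian bounds
$$
\frac{c_1}{v(u)}e^{-C_1|z-z'|^2/u}\le p_u(z,z')\le\frac{C_2}{v(u)}e^{-c_2|z-z'|^2/u},\qquad u>0,
$$
with $v(u)=u^{N/2}$ for $\Omega=\mathbb R^N$ and $v(u)=\min\{1,u\}^{N/2}$ for bounded $\Omega$, see \cite[Chapter 3]{GS}. Hence, with $\beta=\max\{1,C_1/c_2\}$,
\begin{equation}\label{harn}
p_u\le C(1+u^{-N/2}),\qquad p_u\le C(u'/u)^{N/2}p_{u'}\quad\text{for }u'\ge\beta u.
\end{equation}
We also note that \eqref{a3} implies $d(x)\ge c\br x^{-\nu}$, and that $an_0$ is bounded on bounded sets by \eqref{a1} and \eqref{a2}.

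We begin with a class of weights for which the fragmentation is dissipative.

\begin{lemma}\label{lemF}
Let $R\in\mathbb N$ and $j\ge1$. Let $\varphi:S\to(0,\infty)$ satisfy $\varphi(x)\le q(x,y)^j\varphi(y)$ for all $x,y\in S$, and let $\varphi/w_{l+3}$ be nondecreasing for $x\ge R$. Then
\begin{equation}\label{frag}
a(x)\left(\int_0^x b(y,x)\varphi(y)\md y-\varphi(x)\right)\le\Big(C-\frac12\hat a(x)\Big)\varphi(x),
\end{equation}
where $C$ depends only on $R$, $j$, $a$ and $b$. In particular, \eqref{frag} holds for $\varphi=w_m$ with $m\ge l+3$.
\end{lemma}

\begin{proof}
Let $x\ge R$. The function $\br y^2/y$ increases for $y\ge1$, so for $R\le y\le x$
$$
\frac{\varphi(y)}{\varphi(x)}\le\frac{\br y^3}{\br x^3}\le\frac{y\br y}{x\br x}=\frac yx-\frac{y(x-y)}{x\br x}.
$$
For $y<R$ we have $\varphi(y)\le\br R^j\varphi(R)\le C_R\br x^{-l-3}\varphi(x)$, with $C_R=\br R^{j+l+3}$. By \eqref{a1} and \eqref{a2}, the left-hand side of \eqref{frag} is therefore at most
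$$
\big(-\hat a(x)+C_Rb_0\br x^{-3}(1+\hat a(x))\big)\varphi(x).
$$
This proves \eqref{frag} when $x\ge R$ and $\br x^3\ge2C_Rb_0$. For the remaining $x$, which form a bounded set, it suffices to note that $an_0$ and $\hat a$ are bounded and that $\varphi(y)\le\br x^j\varphi(x)$ for $y\le x$.
\end{proof}

For $r\in\mathbb N$ let $S_r=S\cap(0,r]$. The operator $\mc F$ is bounded in $L_1(\Omega\times S_r)$, so $d\Delta+\mc F$ generates there a positive $C_0$-semigroup $(G_r(t))_{t\ge0}$. Functions on $S_r$ are extended by zero to $S$. Further, let $A=d\Delta-a$ be the generator in $X_m$ of the positive contraction semigroup $g\mapsto e^{-a(x)t}P_{d(x)t}\,g(\cdot,x)$. This semigroup is analytic, because $t\|Ae^{tA}\|\le1+\sup_{u\le1}u\|\Delta P_u\|_{\mc L(L_1)}$ for $0<t\le1$. The same applies to $d\Delta$.

\begin{theorem}\label{thlin}
Let $m\ge l+3$.
\begin{enumerate}
\item For each $T>0$ there is a constant $C$, independent of $r$, such that
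\begin{equation}\label{dom}
M_m[G_r(t)g]\le C\,P_{\beta t}M_{m+\nu N/2}[g],\qquad 0<t\le T.
\end{equation}
\item If \eqref{good} holds, then $A+\mc B$, on the domain of $A$, generates a positive analytic semigroup in $X_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We may assume $g\ge0$. We expand $G_r(t)g$ in the Dyson--Phillips series for the perturbation $\mc B$ of $A$. Its $i$th term, evaluated at the size $x_i$, is the integral of
$$
\prod_{j=0}^ie^{-a(x_j)(t_{j+1}-t_j)}\prod_{j=1}^i a(x_{j-1})b(x_j,x_{j-1})\;P_ug(\cdot,x_0),\qquad u=\sum_{j=0}^id(x_j)(t_{j+1}-t_j),
$$
over the times $0=t_0<t_1<\dots<t_i<t_{i+1}=t$ and the sizes $x_0>\dots>x_{i-1}$ in $(x_i,r]$. Since $c\br{x_0}^{-\nu}t\le u\le t$, \eqref{harn} gives $P_ug\le C\br{x_0}^{\nu N/2}P_{\beta t}g$. After this replacement the series becomes that of the spatially homogeneous semigroup $e^{t\mc F}$. Thus
$$
G_r(t)g\le C\,P_{\beta t}\,e^{t\mc F}[w_{\nu N/2}\,g].
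$$
By Lemma \ref{lemF}, the norm of $e^{t\mc F}$ in $L_1(S_r,w_m\md x)$ is at most $e^{Ct}$, and \eqref{dom} follows.

2. We adapt the argument of \cite{Ban}. By \eqref{good}, $\hat a\ge2ca-C$ for some $c\in(0,1)$. Lemma \ref{lemF} then gives $\|\mc Bg\|_{[m]}\le(1-c)\|(\zeta+a)g\|_{[m]}$ for all large $\zeta$. Since
\begin{equation}\label{res}
\|(\zeta+a)(\zeta-A)^{-1}g\|_{[m]}\le\|g\|_{[m]},
\end{equation}
we have $\|\mc B(\zeta-A)^{-1}\|\le1-c$. By the Neumann series, $A+\mc B$ is resolvent positive. The Arendt--Rhandi theorem \cite{AR} states that if $A$ generates a positive analytic semigroup, $\mc B$ is positive on the domain of $A$ and $A+\mc B$ is resolvent positive, then $A+\mc B$ generates an analytic semigroup.
\end{proof}

\section{Local solvability and stability}

From now on, one of (I)--(III) is in force, and $\theta=0$ in cases (I) and (II). Then, in all three cases,
\begin{equation}\label{k1}
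k(x,y)\le K\br{x+y}^{1+\theta}(d(x)+d(y))
\end{equation}
with a suitable $K$, and
\begin{equation}\label{k2}
\sup_{x\in S}\big(\lambda\br x^{\theta/\kappa}-\hat a(x)\big)<\infty\qquad\text{for every }\lambda>0.
\end{equation}
The initial condition is assumed to satisfy
\begin{equation}\label{data}
f^{in}\ge0,\qquad M_m[f^{in}]\in L_1(\Omega)\cap L_\infty(\Omega)\quad\text{for all }m\ge0.
\end{equation}

\begin{definition}\label{def}
A solution of \eqref{eq} on $[0,T]$ is a nonnegative $f\in C([0,T],X_0)$ such that, for all $m\ge0$,
\begin{equation}\label{class}
\sup_{t\le T}\big(\|f(t)\|_{[m]}+\|M_m[f(t)]\|_\infty\big)+\int_0^T\|an_0f(t)\|_{[m]}\md t<\infty,
\end{equation}
and, for $t\le T$,
\begin{equation}\label{mild}
f(t)=P_{d(x)t}f^{in}+\int_0^tP_{d(x)(t-s)}\big(\mc Cf(s)+\mc Ff(s)\big)\md s.
\end{equation}
It is global if it is a solution on $[0,T]$ for every $T$.
\end{definition}

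The integrand in \eqref{mild} belongs to $L_1((0,t),X_m)$ for every $m$. Indeed, $\|\mc Ff\|_{[m]}\le2\|an_0f\|_{[m]}$, and \eqref{k1} gives
\begin{equation}\label{lip}
\|\mc Cf-\mc Cg\|_{[m]}\le C\,\|M_{m+1+\theta}[f]+M_{m+1+\theta}[g]\|_\infty\,\|f-g\|_{[m+1+\theta]}.
\end{equation}

The truncated problem is \eqref{eq} on $\Omega\times S_r$, with $k$ replaced by the bounded kernel $k_r=k\mathbf 1_{\{x+y\le r\}}$ and with $f^{in}$ restricted to $S_r$. We denote its coagulation operator by $\mc C_r$.

\begin{lemma}\label{lemloc}
The truncated problem has a nonnegative mild solution $f_r\in C([0,\tau_r),X_0)$ such that $\|M_0[f_r(t)]\|_\infty$ is bounded on compact subintervals of $[0,\tau_r)$, and is unbounded on $[0,\tau_r)$ if $\tau_r<\infty$.
\end{lemma}

\begin{proof}
All weights $w_m$ are equivalent on $S_r$. Hence \eqref{dom} gives $\|M_0[G_r(t)g]\|_\infty\le C_r\|M_0[g]\|_\infty$ for $t\le1$. Let $B=C_r\|M_0[f^{in}]\|_\infty+1$ and $\zeta=B\sup k_r$. Consider the closed set of nonnegative $f\in C([0,\tau],L_1(\Omega\times S_r))$ with $M_0[f]\le B$. On this set $\mc C_rf+\zeta f$ is nonnegative, has a bounded moment $M_0$ and is Lipschitz continuous in the $L_1$ norm. Therefore
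$$
f\mapsto e^{-\zeta t}G_r(t)f^{in}+\int_0^te^{-\zeta(t-s)}G_r(t-s)(\mc C_rf+\zeta f)(s)\md s
$$
is a contraction of this set into itself if $\tau$ is small, depending only on $r$ and $B$. The usual continuation argument completes the proof.
\end{proof}

We shall use the weak form of the truncated problem. Let $t_0<\tau_r$. Let $\varphi(t,z,x)$ be bounded on $[0,t_0]\times\Omega\times S_r$, together with $\p_t\varphi$ and $\Delta\varphi$, and let it satisfy the Neumann condition. Then $E(t)=\iint\varphi f_r\md x\md z$ is absolutely continuous and
\begin{equation}\label{weak}
\begin{split}
E'={}&\iint f_r\Big[\p_t\varphi+d\Delta\varphi+a\Big(\int_0^xb(y,x)\varphi(y)\md y-\varphi\Big)\Big]\md x\md z\\
&+\frac12\iiint k_r(x,y)\chi_\varphi(x,y)f_r(x)f_r(y)\md x\md y\md z,
\end{split}
\end{equation}
where $\chi_\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$.

The next lemma gives both the uniqueness and the convergence of the truncations. Its proof is the weighted $L_1$ argument familiar from the homogeneous theory \cite{BLL}.

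\begin{lemma}\label{lemstab}
Let $m\ge l+3$. Let $f,g\in C([0,T],X_0)$ be nonnegative and satisfy \eqref{class}. Suppose that they solve \eqref{eq} in the sense of \eqref{mild}, with their own initial values and with additional source terms $e_f,e_g\in L_1((0,T),X_m)$. Then
$$
\sup_{t\le T}\|f(t)-g(t)\|_{[m]}\le C\Big(\|f(0)-g(0)\|_{[m]}+\int_0^T\|e_f-e_g\|_{[m]}\md t\Big),
$$
where $C$ depends on $f$ and $g$ only through a bound for $M_{m+1+\theta}[f+g]$.
\end{lemma}

\begin{proof}
Let $v=f-g$ and $\bar f=(f+g)/2$. For a.e.\ $x$ we have $\p_tv-d\Delta v+Qv=F$, where $Q=a(x)+\int k(x,y)\bar f(y)\md y$ is nonnegative and bounded in $(t,z)$, and
$$
F=\mc Bv+\int_0^xk(x-y,y)v(x-y)\bar f(y)\md y-\bar f(x)\int_0^\infty k(x,y)v(y)\md y+e_f-e_g.
$$
The function $|v|$ is dominated by the solution of the same scalar equation with the data $|v(0)|$ and $|F|$. Integrating that equation over $\Omega$, we get
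$$
\|v(t,\cdot,x)\|_1+\int_0^t\|Qv\|_1\md s\le\|v(0,\cdot,x)\|_1+\int_0^t\|F\|_1\md s.
$$
We multiply by $w_m(x)$ and integrate in $x$; all terms are finite by \eqref{class}. The coagulation terms combine into the integral of $|v(x)|\bar f(y)$ against
$$
k(x,y)\big(w_m(x+y)-w_m(x)+w_m(y)\big)\le C\,w_{m+\theta}(x)\,w_{m+1+\theta}(y).
$$
Here we used \eqref{k1}, $w_m(x+y)-w_m(x)\le my\br{x+y}^{m-1}$ and $\br{x+y}\le\br x\br y$. The fragmentation terms are estimated by Lemma \ref{lemF}. Thus
\begin{align*}
\|v(t)\|_{[m]}\le{}&\|v(0)\|_{[m]}+\int_0^t\|e_f-e_g\|_{[m]}\md s\\
&+\int_0^t\!\!\iint\Big(C\br x^\theta-\frac12\hat a\Big)w_m|v|\md x\md z\md s.
\end{align*}
The expression in brackets is bounded above by \eqref{k2}, and Gronwall's lemma applies.
\end{proof}

\section{A priori estimates}

Heat kernels with different diffusion coefficients are not pointwise comparable. The following lemma shows that they become comparable if we pass to supersolutions and accept the loss of a factor $\tau^{1-\kappa}$. What matters later is that this exponent is smaller than $1$.

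\begin{lemma}\label{lemG}
There are constants $\kappa\in(0,1)$, $n\geq 1$ and $c>0$, depending only on $\Omega$ and $\Lambda$, with the following property. For every $z_0\in\Omega$ there is a positive function $\Gamma(\tau,z;D)$, defined for $\tau,D>0$ and satisfying the Neumann condition, such that
\begin{align}
&\p_\tau\Gamma\ge\delta\Delta\Gamma\quad\text{for all }\delta\in[D,\Lambda D],\label{G1}\\
&|D\,\p_D\Gamma|\le n\Gamma,\label{G2}\\
&\Gamma(\tau,z;D)\ge c\,\tau^{1-\kappa}p_{D\tau}(z,z_0),\qquad \int_\Omega\Gamma(\tau,z;D)\md z\le4\Lambda\tau^{1-\kappa}.\label{G3}
\end{align}
Moreover, $\Gamma$, $\p_\tau\Gamma$ and $\Delta\Gamma$ are bounded when $\tau$ and $D$ range over compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
We write $p_u=p_u(\cdot,z_0)$ and $\omega(s)=\min\{1,(2\Lambda/s)^2\}$, and define
$$
H(u)=\int_1^\infty p_{su}\,\omega(s)\md s,\qquad H_\infty(u)=\int_{2\Lambda}^\infty p_{su}\,\omega(s)\md s.
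$$
By \eqref{harn}, $p_{su}\le Cp_{s'u}$ for $1\le s\le2\Lambda$ and $2\Lambda\beta\le s'\le4\Lambda\beta$. Averaging in $s'$, we get $p_{su}\le CH_\infty(u)$ for $1\le s\le2\Lambda$. Hence there is $\kappa\in(0,1)$ such that
\begin{equation}\label{H0}
p_u\le CH(u),\qquad H_\infty(u)\ge\kappa H(u).
\end{equation}
We have $u\p_up_{su}=s\p_sp_{su}$ and $u\Delta p_{su}=\p_sp_{su}$. Also $s\omega'=-2\omega$ for $s>2\Lambda$, while $\omega'=0$ for $s<2\Lambda$. Integration by parts in $s$ therefore gives
\begin{align}
u\p_uH&=-p_u-H+2H_\infty,\label{H1}\\
u\Delta H&=-p_u+2\int_{2\Lambda}^\infty p_{su}\frac{\omega(s)}s\md s\le-p_u+\frac1\Lambda H_\infty.\label{H2}
\end{align}
Let $\Gamma(\tau,\cdot\,;D)=\tau^{1-\kappa}H(D\tau)$. For $u=D\tau$ and $1\le\delta/D\le\Lambda$ we find
\begin{align*}
\tau^\kappa(\p_\tau\Gamma-\delta\Delta\Gamma)&=(1-\kappa)H+u\p_uH-\frac\delta Du\Delta H\\
&\ge\Big(\frac\delta D-1\Big)p_u-\kappa H+H_\infty\ge0,
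\end{align*}
which is \eqref{G1}. Inequality \eqref{G2} follows from \eqref{H1} and \eqref{H0}, and \eqref{G3} follows from \eqref{H0} and $\int_1^\infty\omega\md s\le4\Lambda$. The last assertion follows from \eqref{harn}, \eqref{H1} and \eqref{H2}.
\end{proof}

In the rest of this section we fix $T>0$, write $f=f_r$ and consider times $t<\min\{T,\tau_r\}$. Constants may depend on $T$ and $f^{in}$, but not on $r$ or $t$. Let
$$
\rho=\int_0^\infty xf\md x,\qquad \sigma=\int_0^\infty x\,d(x)f\md x\le\rho,\qquad U_\lambda=(\lambda-\Delta)^{-1}\rho=\int_0^\infty e^{-\lambda u}P_u\rho\md u.
$$

\begin{lemma}\label{lemU}
For $\lambda\ge1$ and $0<\delta\le1$,
\begin{equation}\label{U0}
\p_tU_\lambda+\delta\Delta U_\lambda\le2\lambda U_\lambda-(\sigma+\delta\rho).
\end{equation}
Furthermore,
\begin{enumerate}
\item $\|U_1(t)\|_\infty\le e^T\|M_1[f^{in}]\|_\infty$;
\item if $\inf d>0$, then $\|U_\lambda(t)\|_\infty\le C\lambda^{-\kappa}$ for all $\lambda\ge1$.
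\end{enumerate}
\end{lemma}

\begin{proof}
For test functions of the form $\varphi=x\psi(t,z)$, the fragmentation and coagulation terms in \eqref{weak} vanish. Taking $\psi=(\lambda-\Delta)^{-1}\psi_0$ with an arbitrary $\psi_0\in L_\infty(\Omega)$, we obtain
$$
\p_tU_\lambda=\lambda(\lambda-\Delta)^{-1}\sigma-\sigma\le\lambda U_\lambda-\sigma.
$$
This gives item 1. Together with $\Delta U_\lambda=\lambda U_\lambda-\rho$, it also gives \eqref{U0}.

For item 2, let $D=\inf d$, so that $D\le d\le\Lambda D$. Fix a time $t_0$, a point $z_0$ and $s\in(0,1]$, and take $\psi=\Gamma(t_0+s-t,z;D)$. By \eqref{G1}, $E'\le0$ on $[0,t_0]$. Hence \eqref{G3} yields $s^{1-\kappa}P_{Ds}\rho(t_0)(z_0)\le C$. Since $P_u$ is a contraction in $L_\infty$, we have $\|P_u\rho(t_0)\|_\infty\le C(1+u^{\kappa-1})$ for all $u>0$. It remains to integrate against $e^{-\lambda u}$.
\end{proof}

We come to the main estimate.

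\begin{theorem}\label{thmorrey}
For every $m\ge0$ there is a constant $C$ such that, for all $s>0$,
\begin{align}
\|f(t)\|_{[m]}+\int_0^t\|an_0f(t')\|_{[m]}\md t'&\le C,\label{L1}\\
\|P_sM_m[f(t)]\|_\infty&\le C\big(1+s^{\kappa/2-1}\big).\label{morrey}
\end{align}
\end{theorem}

\begin{proof}
We set
$$
\alpha=1-\frac\kappa N\in(0,1),\qquad \mu=n\nu+\theta+\frac\theta\kappa,
$$
and fix $m\ge\mu+l+2$ and $j=2m+1$. We also fix a time $t_0<\min\{T,\tau_r\}$, a point $z_0\in\Omega$ and $s\in(0,1]$. The constants below do not depend on $t_0$, $z_0$ or $s$.

\smallskip
\emph{Step 1. Choice of the parameters.} For $R\in\mathbb N$ and $\lambda\ge1$ let
$$
\varepsilon_R=\sup_{x+y>R}\frac{k(x,y)}{\br{x+y}^{1+\theta}(d(x)+d(y))}\le K,\qquad \lambda_x=\lambda\br x^{\theta/\kappa}.
$$
We claim that $R$, $\lambda$ and $\eta>0$ can be chosen, independently of $r$, so that
\begin{equation}\label{choice}
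\br x^\theta\|U_{\lambda_x}(t)\|_\infty\le\eta\quad\text{for all }x\ge0,\qquad 2^{j+2+\theta}\varepsilon_R\,\eta\le1-\alpha.
\end{equation}
In cases (I) and (III), Lemma \ref{lemU}(2) allows $\eta=C\lambda^{-\kappa}$, so we take $R=1$ and $\lambda$ large. In case (II) we have $\theta=0$ and $\varepsilon_R\to0$. We then take $\lambda=1$, $\eta=1+e^T\|M_1[f^{in}]\|_\infty$ and $R$ large.

\smallskip
\emph{Step 2. The test function.} Let $\mc L=\p_t+d(x)\Delta$ and
$$
h(t,z,x)=1+\eta^{-1}\br x^\theta U_{\lambda_x}(t,z)\in[1,2].
$$
By \eqref{U0},
\begin{equation}\label{h1}
\frac{\mc Lh}h\le2\lambda_x-\frac{\br x^\theta}{2\eta}\big(\sigma+d(x)\rho\big).
\end{equation}
Since $\lambda\p_\lambda U_\lambda=-\lambda(\lambda-\Delta)^{-1}U_\lambda$ and $\lambda(\lambda-\Delta)^{-1}$ is a contraction in $L_\infty$, \eqref{choice} gives $|\br x\p_xh|\le\theta+\theta/\kappa$. As $h\ge1$, it follows that $h(x)\le q(x,y)^{\theta+\theta/\kappa}h(y)$.

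Next, we regularize the diffusion coefficient by putting
$$
D(x)=\inf_{y\in S}q(x,y)^\nu d(y).
$$
By \eqref{a3}, $D\le d\le\Lambda D$, and $D(x)\le q(x,y)^\nu D(y)$. Let
$$
g(t,z,x)=1+\Gamma(t_0+s-t,z;D(x)),\qquad 0\le t\le t_0.
$$
Then $\mc Lg\le0$ by \eqref{G1}, and $g(x)\le q(x,y)^{n\nu}g(y)$ by \eqref{G2}.

The geometric mean $\phi=g^\alpha h^{1-\alpha}\ge1$ therefore satisfies
\begin{equation}\label{phi1}
\phi(x)\le q(x,y)^\mu\phi(y).
\end{equation}
Moreover,
$$
\frac{\mc L\phi}\phi=\alpha\frac{\mc Lg}g+(1-\alpha)\frac{\mc Lh}h-\alpha(1-\alpha)\,d(x)\,|\nabla\log g-\nabla\log h|^2,
$$
so that \eqref{h1} yields
\begin{equation}\label{phi2}
\mc L\phi\le\Big(2\lambda_x-\frac{1-\alpha}{2\eta}\br x^\theta\big(\sigma+d(x)\rho\big)\Big)\phi.
\end{equation}
Our test function is
$$
\varphi(t,z,x)=\br x\,q(x,R)^m\,\phi(t,z,x).
$$
It is admissible in \eqref{weak}. Indeed, on $[0,t_0]\times\Omega\times S_r$ the functions $g,h\ge1$ are bounded together with their time derivatives and Laplacians, and they satisfy the Neumann condition. Their gradients are then bounded by elliptic regularity.

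By \eqref{phi1} and $m\ge\mu+l+2$, for fixed $(t,z)$ we have:
\begin{itemize}
\item[(a)] $\varphi(x)\le q(x,y)^j\varphi(y)$ for all $x,y\in S$;
\item[(b)] $\varphi(x)/\br x$ is nonincreasing for $x\le R$;
\item[(c)] $\varphi/w_{l+3}$ is nondecreasing for $x\ge R$.
\end{itemize}

\smallskip
\emph{Step 3. The differential inequality.} If $x+y\le R$, then (b) and $\br{x+y}\le\br x+\br y$ give $\chi_\varphi(x,y)\le0$. If $x+y>R$ and $y\le x$, then (a) gives
$$
\chi_\varphi(x,y)\le\Big(\Big(1+\frac y{\br x}\Big)^j-1\Big)\varphi(x)\le2^j\frac y{\br x}\varphi(x),
$$
while $k(x,y)\le2^{1+\theta}\varepsilon_R\br x^{1+\theta}(d(x)+d(y))$. By symmetry, the last term in \eqref{weak} is therefore at most
$$
2^{j+1+\theta}\varepsilon_R\iint\br x^\theta\big(\sigma+d(x)\rho\big)\varphi f\md x\md z.
$$
By \eqref{choice}, this is absorbed by the negative term in \eqref{phi2}. By (a) and (c), Lemma \ref{lemF} applies to the fragmentation term, with a constant independent of $(t,z)$. Using \eqref{k2}, we arrive at
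$$
E'\le\iint\Big(2\lambda_x+C-\frac12\hat a\Big)\varphi f\md x\md z\le CE-\frac14\iint\hat a\varphi f\md x\md z.
$$
Hence
\begin{equation}\label{Eest}
E(t_0)+\frac14\int_0^{t_0}\!\!\iint\hat a\varphi f\md x\md z\md t\le e^{CT}E(0).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Since $c\br x^{-\nu}\le D(x)\le1$, \eqref{G2} gives
$$
c\br x^{-\mu}\,\Gamma(\tau,z;1)\le\Gamma(\tau,z;D(x))\le C\br x^\mu\,\Gamma(\tau,z;1).
$$
Thus $\varphi(0,z,x)\le Cw_{m+1+\mu}(x)\big(1+\Gamma(t_0+s,z;1)\big)$ and, by \eqref{G3},
$$
E(0)\le C\big(\|M_{m+1+\mu}[f^{in}]\|_1+\|M_{m+1+\mu}[f^{in}]\|_\infty\big).
$$
On the other hand, $\varphi\ge cw_{m+1}\phi\ge cw_{m+1}$. As $m$ can be taken arbitrarily large, \eqref{Eest} and \eqref{a2} prove \eqref{L1}.

Finally, for $s\le1$, \eqref{harn} gives $p_s^{\alpha-1}\ge cs^{(1-\alpha)N/2}=cs^{\kappa/2}$. By \eqref{G3},
$$
\phi(t_0,z,x)\ge c\br x^{-\mu}\big(s^{1-\kappa}p_s(z,z_0)\big)^\alpha\ge c\br x^{-\mu}s^{1-\kappa/2}p_s(z,z_0).
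$$
Hence \eqref{Eest} shows that $s^{1-\kappa/2}P_sM_{m+1-\mu}[f(t_0)](z_0)\le C$. This proves \eqref{morrey} for $s\le1$. The case $s>1$ follows since $P_{s-1}$ is a contraction in $L_\infty$.
\end{proof}

\begin{theorem}\label{thsup}
We have $\tau_r=\infty$ and, for all $m$ and $T$,
$$
\sup_{r\in\mathbb N}\,\sup_{t\le T}\|M_m[f_r(t)]\|_\infty<\infty.
$$
\end{theorem}

\begin{proof}
Let $m\ge l+3$ and $m'=m+\nu N/2$, and let $\mc C_r^+$ be the gain part of $\mc C_r$. Since $G_r(t)$ is positive,
$$
0\le f(t)\le G_r(t)f^{in}+\int_0^tG_r(t-s)\mc C_r^+f(s)\md s.
$$
By \eqref{k1}, $k(x,y)w_{m'}(x+y)\le C(w_{m'+1+\theta}(x)+w_{m'+1+\theta}(y))$. Therefore
$$
M_{m'}[\mc C_r^+f]\le C\,M_{m'+1+\theta}[f]\,M_0[f].
$$
We apply \eqref{dom}, estimate the factor $M_0[f]$ by $Y(s)=\|M_m[f(s)]\|_\infty$, and use \eqref{morrey} for the other factor. This gives
\begin{align*}
Y(t)&\le C+C\int_0^t\big\|P_{\beta(t-s)}M_{m'+1+\theta}[f(s)]\big\|_\infty\,Y(s)\md s\\
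&\le C+C\int_0^t\frac{Y(s)}{(t-s)^{1-\kappa/2}}\md s.
\end{align*}
The function $Y$ is bounded on compact subintervals of $[0,\tau_r)$. By the Gronwall--Henry inequality \cite[Lemma 7.1.1]{Hen}, it is bounded for $t<\min\{T,\tau_r\}$ by a constant independent of $r$. Since $T$ is arbitrary, Lemma \ref{lemloc} gives $\tau_r=\infty$.
\end{proof}

\section{Global solvability}

\begin{theorem}\label{main}
Let $N\ge1$, let $\Omega$ be $\mathbb R^N$ or a smooth bounded domain, and let $S=(0,\infty)$ or $S=\mathbb N$. Assume \eqref{a1}, \eqref{a2}, \eqref{a3} and one of the conditions \emph{(I), (II), (III)}. Then, for every $f^{in}$ satisfying \eqref{data}, the following statements hold.
\begin{enumerate}
\item Problem \eqref{eq} has a unique global solution $f$ in the sense of Definition \ref{def}. In particular, all its moments are bounded on $[0,T]\times\Omega$ for every $T$. The total mass $\iint xf\md x\md z$ is constant.
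\item The solutions $f_r$ of the truncated problems converge to $f$ in $C([0,T],X_m)$ for all $m$ and $T$.
\item If $a$ is polynomially bounded, or if \eqref{good} holds, then $f$ is classical. That is, for every $m$,
$$
f\in C([0,\infty),X_m)\cap C^1((0,\infty),X_m),\qquad d\Delta f,\ af\in C((0,\infty),X_m),
$$
and \eqref{eq} holds in $X_m$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{lemstab}. By Theorems \ref{thmorrey} and \ref{thsup}, the functions $f_r$ satisfy \eqref{class} uniformly in $r$. They solve \eqref{eq} with the additional source $e_r=\mc C_rf_r-\mc Cf_r$, and
\begin{align*}
\|e_r\|_{[m]}&\le\frac32\iiint_{x+y>r}k(x,y)w_m(x+y)f_r(x)f_r(y)\md x\md y\md z\\
&\le\frac Cr\,\|M_{m+2+\theta}[f_r]\|_\infty\,\|f_r\|_{[m+2+\theta]}\le\frac Cr.
\end{align*}
Also $\|f_r(0)-f^{in}\|_{[m]}\le r^{-1}\|f^{in}\|_{[m+1]}$. By Lemma \ref{lemstab}, $(f_r)$ is a Cauchy sequence in $C([0,T],X_m)$ for all $m$ and $T$. Its limit $f$ is nonnegative and satisfies \eqref{class} by Fatou's lemma.

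By \eqref{lip}, $\mc C_rf_r\to\mc Cf$ in $C([0,T],X_m)$. Further, $an_0$ is bounded on bounded sets, and the contribution of the sizes $x>R$ to $\int_0^T\|an_0f_r\|_{[m]}\md t$ is at most $C/R$, by \eqref{L1} with $m+1$ in place of $m$. Hence $\mc Ff_r\to\mc Ff$ in $L_1((0,T),X_m)$, and $f$ satisfies \eqref{mild}. The mass of $f_r$ is constant, by \eqref{weak} with $\varphi=x$, and this passes to the limit. Items 1 and 2 are proved.

For item 3, it suffices to consider $m\ge l+3$. If $a$ is polynomially bounded, so is $an_0$, and we put $A_*=d\Delta$ and $\Phi=\mc C+\mc F$. If \eqref{good} holds, we put $A_*=A+\mc B$ and $\Phi=\mc C$. In both cases $A_*$ generates an analytic semigroup in $X_m$, and
$$
f(t)=e^{tA_*}f^{in}+\int_0^te^{(t-s)A_*}\Phi f(s)\md s.
$$
In the second case this formula is the limit of the one for $f_r$, since $e^{tA_*}$ coincides with $G_r(t)$ on functions supported in $\Omega\times S_r$. By \eqref{lip}, for every $m$ there is $m'$ such that
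$$
\|\Phi f(t)-\Phi f(s)\|_{[m]}\le C\|f(t)-f(s)\|_{[m']},\qquad s,t\le T.
$$
We now use two standard facts on analytic semigroups \cite[Section 4.3]{Paz}. A mild solution with a bounded forcing term is locally H\"older continuous for $t>0$. If the forcing term is integrable and locally H\"older continuous for $t>0$, then the mild solution is classical.

By the first fact, $f$ is locally H\"older continuous in every $X_m$, and hence so is $\Phi f$. By the second, $f\in C^1((0,\infty),X_m)$ and $A_*f\in C((0,\infty),X_m)$. The continuity of $af$ is clear in the first case. In the second it follows from \eqref{res}, as the graph norms of $A$ and $A_*$ are equivalent.
\end{proof}

\begin{remark}
Let $S=\mathbb N$ and let $a$ be polynomially bounded. Then the solution is also classical pointwise. Indeed, by \eqref{class}, $F_i=(\mc Cf+\mc Ff)(\cdot,\cdot,i)$ is $O(i^{-m})$ on $[0,T]\times\Omega$ for every $m$. The constants in the H\"older estimates for the heat equation grow at most like a power of $1/d(i)\le C\br i^\nu$. Hence the H\"older norms of $f(\cdot,\cdot,i)$ on $[\epsilon,T]\times\overline\Omega$ are $O(i^{-m})$ for every $m$. So each $F_i$ is H\"older continuous there, and Schauder theory gives $f(\cdot,\cdot,i)\in C^{1,2}((0,\infty)\times\overline\Omega)$.
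\end{remark}

\begin{remark}\label{sharp}
The power of $\br{x+y}$ in (I) and (II) is optimal for every $d$. This follows from the instantaneous gelation argument of \cite{CdC}. Let $\Omega$ be bounded, $a=0$, $f^{in}=e^{-x}$ and
$$
k=\br{x+y}^{1+\epsilon}(d(x)+d(y)),\qquad\epsilon>0.
$$
Suppose that a solution exists on some interval $[0,T]$. The loss rate of the sizes $x\le2$ is bounded, so $\sigma\ge c>0$ on $[0,T]\times\Omega$. For an integer $i\ge3$, the moment $m_i=\iint x^if\md x\md z$ satisfies
$$
m_i'\ge i\iiint k(x,y)\,x^{i-1}y\,f(x)f(y)\md x\md y\md z\ge ic\,m_{i+\epsilon}.
$$
By Jensen's inequality, $Y_i=(m_i/m_1)^{1/(i-1)}$ satisfies $Y_i'\ge cY_i^{1+\epsilon}$, whence $T\le(c\epsilon)^{-1}Y_i(0)^{-\epsilon}$. This is impossible, because $Y_i(0)\to\infty$ as $i\to\infty$.
\end{remark}

\begin{remark}
Once \eqref{k1} holds, the assumption $\inf d>0$ enters only through Lemma \ref{lemU}(2), and $\kappa$ in (III) may be replaced by any exponent in $(0,1]$ for which that estimate is valid. If $d$ is constant, then $\rho$ is bounded and the exponent $1$ is admissible. Condition (III) then becomes $\theta<\gamma$, the strong fragmentation condition of the homogeneous theory \cite{daC,ELMP}. If $N=1$, conservation of mass and \eqref{harn} give the exponent $1/2$ for every $d$, so the quotient in (II) need only be bounded.

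Two questions are not answered here. We do not know the best value of $\kappa$ in (III). Nor do we know whether boundedness of the quotient in (II) suffices when $N\ge2$ and $\inf d=0$.
\end{remark}

\end{document}
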